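\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}\newcommand{\BG}{\mathbb G}
\newcommand{\BK}{\mathbb K}\newcommand{\BL}{\mathbb L}\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BR}{\mathbb R}\newcommand{\BT}{\mathbb T}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\CE}{\mathcal E}\newcommand{\CG}{\mathcal G}\newcommand{\CI}{\mathcal I}
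\newcommand{\CJ}{\mathcal J}\newcommand{\CK}{\mathcal K}\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}\newcommand{\CU}{\mathcal U}\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}\newcommand{\CZ}{\mathcal Z}
\newcommand{\FJ}{\mathfrak J}\newcommand{\FM}{\mathfrak M}\newcommand{\FS}{\mathfrak S}
\newcommand{\FU}{\mathfrak U}\newcommand{\FX}{\mathfrak X}
\newcommand{\Fb}{\mathfrak b}\newcommand{\Fn}{\mathfrak n}
\newcommand{\bc}{\mathbf c}\newcommand{\one}{\mathbf 1}\newcommand{\rB}{\mathrm B}
\newcommand{\rig}{\mathrm{rig}}\newcommand{\dR}{\mathrm{dR}}\newcommand{\mov}{\mathrm{mov}}
\DeclareMathOperator{\Grad}{Grad}\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
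\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\CFun}{CF}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}\DeclareMathOperator{\eu}{eu}

\title[A $K$-theoretic integration map]{A $K$-theoretic integration map and wall-crossing without paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpov and Moreira attach to a stack of semistable objects an element of their $K$-Hall algebra, and prove a wall-crossing formula for stability conditions that are joined by a suitable path. We prove that these elements satisfy every polynomial identity which holds among the corresponding characteristic functions in the Hall algebra of constructible functions, provided that the moduli stack is quasi-smooth at the direct sums occurring in the identity. The conclusion is an equality of virtual Euler characteristics with arbitrary insertions, also in families over a smooth base. In particular the wall-crossing formula needs no path and no intermediate moduli spaces. The proof is a d\'evissage on the stack of objects with a nilpotent endomorphism. It also gives the finiteness statement in the no-pole conjecture of Karpov and Moreira.
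\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wall-crossing formulas for motivic invariants are proved in two steps. One first establishes an identity in a Hall algebra, by cutting moduli stacks into constructible pieces which may be singular, non-proper or unbounded. One then applies an integration map, which turns any Hall algebra identity into an identity between invariants.

For virtual intersection numbers and virtual Euler characteristics the second step is problematic, because these invariants are not defined on constructible pieces. Gross, Joyce and Tanaka \cite{GJT} predicted that they nevertheless obey the motivic wall-crossing formula. This has been proved one wall at a time: with master spaces by Joyce \cite{Jo3} and Liu \cite{Liu}, and with non-abelian localization by Karpov and Moreira \cite{KM}. The latter authors construct an associative algebra $\BK(\CA)$ for an abelian category $\CA$, and elements $\delta^\mu_\alpha,\varepsilon^\mu_\alpha\in\BK(\CA)$ for a stability condition $\mu$ and a class $\alpha$. Their main theorem \cite[Theorem 5.15]{KM} states that
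\begin{align}
\delta^{\mu'}_\alpha&=\sum_{\alpha_1+\dots+\alpha_n=\alpha}S(\alpha_1,\dots,\alpha_n;\mu,\mu')\,\delta^\mu_{\alpha_1}*\dots*\delta^\mu_{\alpha_n},\label{eq:wcdelta}\\
\varepsilon^{\mu'}_\alpha&=\sum_{\alpha_1+\dots+\alpha_n=\alpha}U(\alpha_1,\dots,\alpha_n;\mu,\mu')\,\varepsilon^\mu_{\alpha_1}*\dots*\varepsilon^\mu_{\alpha_n},\label{eq:wceps}
\end{align}
with the coefficients of \cite{Jo2}. It assumes that $\mu$ and $\mu'$ are joined by a path which crosses finitely many walls, and along which the stacks of semistable objects are quasi-smooth and have proper good moduli spaces.

In this paper we construct the integration map. The formulas \eqref{eq:wcdelta} and \eqref{eq:wceps} become two instances of a statement about arbitrary Hall algebra identities.

\subsection{Summary of results}
Let $\CA$ be a good abelian category in the sense of \cite[Definition 2.1]{KM}, for instance $\Coh(X)$ for a smooth projective variety $X$. Let $\FM$ be its derived stack of objects, $\CM$ the classical truncation, and $C(\CA)=\pi_0(\CM)$.

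The $\BQ$-valued constructible functions on $\CM$ form the Hall algebra $\CFun(\CA)$ \cite{Ri,Jo1}. For quasi-compact open substacks $\CU_1,\dots,\CU_n$, the value of $\one_{\CU_1}*\dots*\one_{\CU_n}$ at $E$ is the Euler characteristic of the space of filtrations
\[0=E_0\subset E_1\subset\dots\subset E_n=E,\qquad E_i/E_{i-1}\in\CU_i .\]

We call an open substack $\CU\subset\CM\setminus\{0\}$ \emph{admissible} if it has a proper good moduli space and a norm on graded points. The norm exists automatically if no non-zero object is numerically trivial (Remark \ref{rmk:norm}). An admissible $\CU$ with quasi-smooth derived enhancement defines an element $\delta_\CU\in\BK(\CA)$ by \cite[Theorem 3.11]{KM}. For $\CU=\CM^\mu_\alpha$ this element is $\delta^\mu_\alpha$.

An element $\phi\in\BK(\CA)$ gives a map $\phi_B\colon K(\FM^\rig\times B)\to K(B)_\BQ$ for each parameter space $B$. We write $\phi\equiv\psi$ if $\phi_B=\psi_B$ for every smooth variety $B$. Already for $B$ a point, this says that all the $K$-theoretic invariants encoded by $\phi$ and $\psi$ agree.

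\subsubsection{The integration theorem}
We say that $(\CU_1,\dots,\CU_n)$ satisfies condition (Q) if
\begin{equation}
\Ext^{\geq3}(E,E)=0\quad\text{for all }E=F_1\oplus\dots\oplus F_n\text{ with }F_i\in\CU_i.\tag{Q}
\end{equation}
Equivalently, $\FM$ is quasi-smooth at these direct sums.

\begin{thm}[=Theorem \ref{thm:main}]\label{thm:A}
Let $(\CU_{j,1},\dots,\CU_{j,n_j})$ be finitely many tuples of admissible substacks satisfying (Q), and let $c_j\in\BQ$. Then
\[\sum_jc_j\,\one_{\CU_{j,1}}*\dots*\one_{\CU_{j,n_j}}=0\quad\Longrightarrow\quad\sum_jc_j\,\delta_{\CU_{j,1}}*\dots*\delta_{\CU_{j,n_j}}\equiv0 .\]
\end{thm}

If $\CA$ has homological dimension at most $2$, then (Q) is vacuous. In that case $\one_\CU\mapsto\delta_\CU$ defines an algebra homomorphism. Its source is the subalgebra of $\CFun(\CA)$ generated by the $\one_\CU$. Its target is the subalgebra of $\BK(\CA)$ generated by the $\delta_\CU$, modulo its largest ideal consisting of elements $\equiv0$. In homological dimension $3$ the theorem is false without (Q), see Example \ref{ex:sharp}.

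The theorem involves no stability condition and no framing functor. It asks nothing of the stacks used to prove the identity in $\CFun(\CA)$. The identity need not lift to the motivic Hall algebra.

\subsubsection{Wall-crossing}
Applying Theorem \ref{thm:A} to Joyce's formulas in $\CFun(\CA)$ removes the path from \cite[Theorem 5.15]{KM}.

\begin{thm}[=Theorem \ref{thm:wc}]
Let $\mu,\mu'$ be two stability conditions satisfying Assumption \ref{ass:bounded}, whose main requirement is that the destabilizing filtrations of each single object form a bounded family. Suppose that the sums \eqref{eq:wcdelta} are finite. Then each of \eqref{eq:wcdelta} and \eqref{eq:wceps} holds up to $\equiv$, as soon as its non-zero terms satisfy (Q).
\end{thm}

\subsubsection{Indecomposable objects}
The proof also relates $\varepsilon$-invariants to indecomposable objects.

\begin{thm}[=Theorem \ref{thm:indec}]
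Suppose that $\FM^\mu_\alpha$ is admissible and quasi-smooth.
\begin{enumerate}
\item If every $\mu$-semistable object of class $\alpha$ is decomposable, then $\varepsilon^\mu_\alpha\equiv0$.
\item The functional $\varepsilon^\mu_\alpha\colon K(\FM^\rig)\to\BQ$ vanishes on a power of the ideal of classes of rank zero.
\end{enumerate}
\end{thm}

For vector spaces, (1) is \cite[Proposition 4.11]{KM}. Part (2) is the finiteness statement in \cite[Conjecture 7.12]{KM}.

\subsection{Strategy and earlier work}
We extend each product of $\delta$-classes to a functional on the $G$-theory of the classical moduli stack, which we call a trace. We then show that a combination of traces vanishes if its constructible function does. For this we enlarge the moduli stack by adding a nilpotent endomorphism to each object, and argue by induction on supports. Over a family of decomposable objects, the Grothendieck--Springer deformation separates the eigenvalues of the endomorphism and reduces the problem to smaller objects. Over a positive-dimensional family of indecomposable objects, the trace vanishes by a homogeneity argument. Over a single indecomposable object, logarithmic de Rham cohomology identifies the trace with the value of the function.

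The closest earlier work is \cite{KM}, together with the non-abelian localization theorem of Teleman--Woodward \cite{TW} and Halpern-Leistner \cite{HL3}. Our traces extend the contributions of $\Theta$-strata in that theorem to stacks of filtrations which are not strata. The subsequent works \cite{AJ,KM2,BKLT} apply wall-crossing to $3$-folds and extend it to Calabi--Yau $4$-folds; they do not treat general Hall algebra identities. Endomorphisms were used to isolate the indecomposable part of the motivic Hall algebra by Behrend and Ronagh \cite{BR}. The scaling argument in Section \ref{subsec:hom} is modelled on Vergne's asymptotic form of the equivariant Riemann--Roch theorem \cite{Ve}.

\subsection{What remains open}
Equality in $\BK(\CA)$, as defined in \cite{KM}, is tested on all derived stacks $B$. We prove equality only on smooth varieties, and we do not know whether Theorem \ref{thm:A} holds for singular or stacky $B$. We also do not prove the other half of \cite[Conjecture 7.12]{KM}, which says that $\varepsilon^\mu_\alpha$ is pushed forward from a scheme.

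\subsection{Notation and conventions}
Stacks are algebraic and locally of finite type over $\BC$, with affine diagonal. Apart from stacks of all objects, gradings or filtrations, they are quasi-compact. Fraktur letters denote derived stacks and calligraphic letters their truncations. Functors are derived, and $K$-, $G$- and Chow groups have rational coefficients. The Euler characteristic with compact supports is denoted $e$.

A \emph{base} $B$ is a reduced separated scheme of finite type, and $\td_B\colon G(B)\to A_*(B)$ is its Riemann--Roch isomorphism. The structure map of any $B$-stack is called $p$. The functor $p_*$ commutes with colimits and satisfies the projection formula \cite{DG}. A morphism is projective if its source is closed in $\BP(\CE)$ for a coherent sheaf $\CE$. By functorial resolution of singularities, integral stacks have projective log resolutions.

\section{Preliminaries: filtrations and local cohomology}

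\subsection{Graded and filtered points}
We follow \cite[Section 1]{HL1} and \cite[Section 1]{HL2}. Let $\Theta=\BA^1/\BG_m$, let $\Grad(\FX)=\Map(\rB\BG_m,\FX)$ and $\Filt(\FX)=\Map(\Theta,\FX)$, and let $\gr\colon\Filt(\FX)\to\Grad(\FX)$ be restriction to the origin. For a quasi-compact open substack $\FU\subset\Grad(\FX)$ put
\[\FU^+=\gr^{-1}(\FU),\qquad h\colon\FU^+\to\FX,\]
where $h$ is evaluation at $1$. The stack $\FU^+$ is quasi-compact, and $h$ is representable and separated. Split filtrations give a section $\FU\to\FU^+$, and every point of $\FU^+$ specializes to its image. These constructions commute with classical truncation.

Complexes on $\FU$ decompose by weight, and a subscript $0$ denotes the weight zero part. Suppose that $\FX$ is quasi-smooth, and write $\BT_\FX|_\FU=\BT^-\oplus\BT^0\oplus\BT^+$ according to the sign of the weight. Then
\begin{equation}\label{eq:tangent}
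\BT_\FU=\BT^0,\qquad\BT_{\FU^+}|_\FU=\BT^0\oplus\BT^+ .
\end{equation}
So $\FU$ and $\FU^+$ are quasi-smooth, and they are smooth if $\FX$ is. We put
\begin{equation}\label{eq:Gamma}
\Gamma_\FU=\Sym\big((\BT^+)^\vee\oplus\BT^-\big)\otimes\det(\BT^-)[-\rk\BT^-].
\end{equation}
Its weight components are perfect, and vanish in large weight.

\begin{proposition}[{Halpern-Leistner, \cite[Section 1.5]{HL2}, \cite[Section 2]{HL3}}]\label{prop:weights}
Let $\FX$ be quasi-smooth and $P$ a perfect complex on $\FU^+$. Then $(\gr_*P)_0$ has a finite filtration with associated graded $\big(P|_\FU\otimes\Sym((\BT^+)^\vee)\big)_0$.
\end{proposition}

\subsection{Complete stacks}
A \emph{norm on graded points} of $\CX$ is a locally constant function $\Grad(\CX)\to\BQ$ which is a positive definite quadratic form on the cocharacters of every torus in every stabilizer. Norms pass to products, pull back along representable morphisms, and descend by orthogonal projection to rigidifications along central tori.

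\begin{remark}\label{rmk:norm}
Suppose that no non-zero object of $\CA$ has class zero in the group completion of $C(\CA)$. This follows from the standing assumptions of \cite{Jo2,Jo3}. It holds for sheaves on projective varieties, for quiver representations, and for the hearts of tilt and numerical Bridgeland stability conditions. Then every quasi-compact open $\CU\subset\CM$ has a norm. Indeed, the non-zero direct summands of objects of $\CU$ have finitely many classes, and no non-trivial non-negative combination of these vanishes. So some additive function $\rho\colon C(\CA)\to\BQ$ is positive on all of them, and $\bigoplus_wE_w\mapsto\sum_ww^2\rho(E_w)$ is a norm.
\end{remark}

We call a $B$-stack $\CQ$ \emph{complete} if it is projective over a normed $B$-stack $\CQ_0$ which has a good moduli space proper over $B$. For such a stack, $p_*$ preserves bounded coherent complexes.

\begin{theorem}[{Halpern-Leistner \cite[Theorem 5.6.1]{HL1}, Ib\'a\~nez N\'u\~nez \cite[Section 2]{IN}}]\label{thm:GIT}
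Let $\CQ\to\CQ_0$ be as above and let $L$ be relatively ample. Then $L$ and the norm define a finite $\Theta$-stratification of $\CQ$. Its centers, including the semistable locus, have good moduli spaces proper over $B$.
\end{theorem}

Thus the centers $\CQ_i$ are open in $\Grad(\CQ)$, and the $\CQ_i^+$ are the strata of a filtration of $\CQ$ by closed substacks. By construction, $L$ has non-zero weight on each unstable center, and weight zero for every cocharacter of the stabilizer of a semistable point.

\subsection{Local cohomology along a morphism}
Let $h\colon\FS\to\FX$ be representable. We write $\CK_h$ for the quasi-coherent complex on $\FX$ underlying the left $D$-module $h_{\dR,*}\omega_\FS$; see \cite[Chapter 4]{GR}, and \cite{DG} for the extension to stacks. If $h$ is a closed immersion, $\CK_h$ is the local cohomology of $\CO_\FX$.

\begin{proposition}\label{prop:K}
\begin{enumerate}
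\item The complex $\CK_h$ depends only on the reduction of $\FS$, and commutes with arbitrary base change. We have $\CK_{\mathrm{id}}=\CO_\FX$.
\item A finite filtration of $\FS$ by closed substacks induces a filtration of $\CK_h$, whose graded pieces are the complexes attached to the strata.
\item If $\FS$ and $\FX$ are quasi-smooth, $\CK_h$ has an exhaustive increasing filtration with graded pieces $h_*\big(\omega_h\otimes\Sym^n(\BT_h[1])\big)$, $n\geq0$. Here $\omega_h$ is invertible, and equals $\det(\BL_h)[\rk\BL_h]$ on the classical truncation.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) are base change and the open--closed triangle for $D$-modules. For (3), put $\widehat\FX=\FS_\dR\times_{\FX_\dR}\FX$. By base change, $\CK_h\otimes\omega_\FX$ is the direct image of $\omega_{\widehat\FX}$. The infinitesimal neighbourhoods of $\FS$ in $\widehat\FX$ give an exhaustive filtration of $\omega_{\widehat\FX}$, whose graded pieces are the direct images of $\omega_\FS\otimes\Sym^n(\BT_h[1])$ \cite[Chapter 9, Section 5]{GR}. Finally, the dualizing complex of a quasi-smooth stack is invertible and restricts to $\det(\BL)[\rk\BL]$ on the truncation. This is the adjunction formula for derived zero loci; see \cite{HL2}.
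\end{proof}

\section{Cells and their traces}

In this section we attach a constructible function and a functional on $G$-theory to the same geometric datum.

\begin{definition}
A \emph{cell} of a $B$-stack $\CX$ is an open substack $\CU\subset\Grad(\CX)$ which is complete over $B$. With $h\colon\CU^+\to\CX$ as above, we put $\CK_\CU=\CK_h$ and
\[f_\CU(x)=e\big(h^{-1}(x)\big),\qquad x\in\CX(\BC).\]
For a morphism $g\colon\CY\to\CX$, we write $g^*\CU$ for the preimage of $\CU$ in $\Grad(\CY)$.
\end{definition}

\begin{lemma}\label{lem:BB}
If $g$ is projective, then $g^*\CU$ is a cell, and $(g^*\CU)^+$ is the disjoint union of the strata of a finite filtration of $\CU^+\times_\CX\CY$ by closed substacks. In particular $f_{g^*\CU}=f_\CU\circ g$.
\end{lemma}

\begin{proof}
The stack $g^*\CU$ is the $\BG_m$-fixed locus in $\CU\times_\CX\CY$, so it is projective over $\CU$.

Embed $\CY\subset\BP(\CE)$. An $R$-point of $\CU^+\times_\CX\CY$ gives a map $\phi\colon\Theta_R\to\CX$ and a line bundle quotient $\phi(1)^*\CE\to L$. The sheaf $\phi^*\CE$ is a diagram $\dots\to\CE_{w+1}\to\CE_w\to\cdots$ with colimit $\phi(1)^*\CE$. The quotient extends to a line bundle quotient of weight $w$ on $\Theta_R$ if and only if $\CE_{w+1}\to L$ is zero and $\CE_w\to L$ is surjective. The extension is then unique. It maps to $\CY$, because the open point of $\Theta$ is schematically dense. The vanishing loci of the maps $\CE_w\to L$ therefore form the required filtration.
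\end{proof}

\begin{proposition}\label{prop:trace}
Let $\CU$ be a cell of $\CX$. For $F\in D^b\Coh(\CX)$, the complex $p_*(F\otimes\CK_\CU)$ is bounded coherent. Its class defines the \emph{trace}
\[\tau_\CU\colon G(\CX)\to G(B),\]
which has the following properties.
\begin{enumerate}
\item If $g$ is projective, then $\tau_\CU\circ g_*=\tau_{g^*\CU}$.
\item If $\CX$ is the truncation of a quasi-smooth stack $\FX$ mapping to $B$, and $V$ is perfect on $\FX$, then $\tau_\CU(V)=p_*(V|_\FU\otimes\Gamma_\FU)_0$.
\item Traces commute with Gysin restriction along a regular closed embedding $B'\subset B$.
\end{enumerate}
\end{proposition}

In (2) we regard $V$ as a class in $G(\FX)=G(\CX)$.

\begin{proof}
We begin in the situation of (2), and form $\CK_h$ on $\FX$. By Proposition \ref{prop:K}(3), $p_*(V\otimes\CK_h)$ has an exhaustive filtration with graded pieces $p_*P_n$, where
\[P_n=h^*V\otimes\omega_h\otimes\Sym^n(\BT_h[1]).\]
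By \eqref{eq:tangent} we have $\BT_h[1]|_\FU=\BT^-$, so $P_n|_\FU$ has negative weights for $n\gg0$. The map $\FU^+\to B$ factors through $\gr$, because $B$ is a scheme. Proposition \ref{prop:weights} therefore shows that $p_*P_n$ is bounded coherent, that it vanishes for $n\gg0$, and that
\[\sum_n[p_*P_n]=[p_*(V|_\FU\otimes\Gamma_\FU)_0].\]
In particular the first assertion holds when $\CX$ is smooth.

Next let $g\colon\CY\to\CX$ be projective. We have $p_*(g_*F\otimes\CK_\CU)=p_*(F\otimes g^*\CK_\CU)$. By Lemma \ref{lem:BB} and Proposition \ref{prop:K}, this has a finite filtration with associated graded $p_*(F\otimes\CK_{g^*\CU})$. If $F$ is a coherent sheaf on an integral closed substack of $\CX$ and $g$ is a resolution of that substack, then the cone of $F\to g_*H^0(g^*F)$ has smaller support. Noetherian induction now gives the first assertion in general, and (1) follows.

To finish (2), filter $V$ by its finitely many cohomology sheaves and use that $\CK_h$ restricts to $\CK_\CU$ on $\CX$. Part (3) is the projection formula for the perfect complex $\CO_{B'}$, read in the Grothendieck group of complexes supported on $B'$.
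\end{proof}

We extend $f$, $\tau$ and $g^*$ linearly to formal $\BQ$-linear combinations $\bc$ of cells. By (1), traces are compatible with passage to closed substacks and are insensitive to nilpotents.

If $\CQ$ is smooth and stratified as in Theorem \ref{thm:GIT}, then Propositions \ref{prop:K} and \ref{prop:trace} recover the non-abelian localization formula of \cite{TW,HL3}:
\begin{equation}\label{eq:NAL}
p_*V=\sum_ip_*(V|_{\CQ_i}\otimes\Gamma_{\CQ_i})_0\quad\text{in }G(B).
\end{equation}

\section{Stacks with unipotent generic stabilizer}

This section contains the two computations that will be applied to families of indecomposable objects. Throughout, $\CY$ is a smooth connected stack, and $D=D_1\cup\dots\cup D_s$ is a normal crossings divisor with each $D_i$ smooth. We assume that all stabilizers of $\CY\setminus D$ are unipotent. The line bundles $L_i=\CO(D_i)$ and their sections define a smooth morphism $\CY\to\Theta^s$. In particular we have a morphism $\CY\to\rB T$, where $T=\BG_m^s$.

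\begin{lemma}\label{lem:faithful}
For every $y\in\CY(\BC)$, the kernel of $\Aut(y)\to T$ is unipotent.
\end{lemma}

\begin{proof}
Otherwise the kernel contains $\mu_n$ for some $n>1$. The morphism
\[\Map(\rB\mu_n,\CY)\to\Map(\rB\mu_n,\Theta^s)\]
is smooth, since its tangent complex is the invariant part of that of $\CY\to\Theta^s$. The target contains $\Theta^s$ as the open and closed locus of trivial homomorphisms, and our point lies over this locus. Non-trivial homomorphisms form an open substack of the source. Its image is open and meets $\Theta^s$, so it contains the open point of $\Theta^s$. Hence $\mu_n$ maps non-trivially to a stabilizer of $\CY\setminus D$, a contradiction.
\end{proof}

\subsection{Values of functions as traces}
Let $\Omega=\BL_{\CY/\Theta^s}$ be the logarithmic cotangent complex, which has amplitude $[0,1]$. Define
\[\pi\colon\FJ=\Spec_\CY\Sym(\Omega[1])\to\CY .\]
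The stack $\FJ$ is quasi-smooth. Its truncation $\CJ$ parametrizes pairs $(y,\xi)$ with $\xi$ in the kernel of $\Lie\Aut(y)\to\Lie T$. By Lemma \ref{lem:faithful}, every such $\xi$ is nilpotent.

\begin{proposition}\label{prop:point}
Suppose that $B$ is a point and that $\CY\setminus D=\rB H$ consists of a single point $y$. Let $\CU$ be a cell of $\CY$ such that $\pi^*\CU$ is a cell of $\CJ$. Then
\[\tau_{\pi^*\CU}(\CO_\FJ)=f_\CU(y).\]
\end{proposition}

\begin{proof}
We may assume that $\CU$ is connected. Let $w_i$ be the weight of $L_i$ on $\CU$. The derived enhancement of $\pi^*\CU$ is $\Spec_\CU\Sym(\Omega_0[1])$, where $\Omega_0=(\Omega|_\CU)_0$. Since $\pi^*\CU$ is complete, $\bigoplus_aH^*(\CU,\Lambda^a\Omega_0)$ is finite-dimensional.

The tangent complex of $\FJ$ is an iterated extension of $\Omega^\vee[-1]$, $\Omega^\vee$ and $\BT_{\Theta^s}=\bigoplus_i[\CO\to L_i]$. The first two cancel in $K$-theory, weight by weight. So the complex \eqref{eq:Gamma} for $\pi^*\CU$ has, in each weight, the class of
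\[\bigotimes_{w_i>0}\Sym(L_i^\vee)\otimes\bigotimes_{w_i<0}\big(L_i\otimes\Sym(L_i)[-1]\big).\]

Suppose that some $w_i$ is negative. Then all weights of this complex are negative, so the trace is zero by Proposition \ref{prop:trace}(2). Moreover $h^*L_i$ has no non-zero sections on $\CU^+$, by Proposition \ref{prop:weights}. So $h$ maps into $D_i$, and $f_\CU(y)=0$ as well.

Suppose now that all $w_i\geq0$. Then
\begin{equation}\label{eq:hodge}
\tau_{\pi^*\CU}(\CO_\FJ)=\sum_a(-1)^a\chi(\CU,\Lambda^a\Omega_0).
\end{equation}
Put $\Omega^+=\BL_{\CU^+/\Theta^s}$. The weights of $\BL_{\Theta^s}|_\CU$ are non-positive, so by \eqref{eq:tangent} the complex $\Omega^+|_\CU$ is the part of $\Omega|_\CU$ of non-positive weight. It follows that $\CU^+\to\Theta^s$ is smooth, and, by Proposition \ref{prop:weights}, that
\[H^*(\CU^+,\Lambda^a\Omega^+)=H^*(\CU,\Lambda^a\Omega_0).\]

Let $X_\bullet$ be the \v Cech nerve of a smooth affine cover of $\CU^+$. The preimage of $D$ in each $X_n$ is a normal crossings divisor, and $\BL_{X_n/\Theta^s}=\Omega^1_{X_n}(\log D)$. Exterior powers of the cotangent complex satisfy smooth descent \cite[Section 1]{KP}, and the logarithmic de Rham complex computes the cohomology of the complement of the divisor \cite{De}. We obtain a first quadrant spectral sequence
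\[H^b(\CU^+,\Lambda^a\Omega^+)\ \Longrightarrow\ H^{a+b}(\CU^+\setminus h^{-1}D,\BC).\]
So \eqref{eq:hodge} is the Euler characteristic of the cohomology of $\CU^+\setminus h^{-1}D=h^{-1}(y)/H$. Since $H$ is contractible and $h^{-1}(y)$ is smooth, this is $e(h^{-1}(y))$.
\end{proof}

\subsection{Homogeneity}\label{subsec:hom}
On a smooth projective variety of positive dimension, $\chi(V)$ cannot be a function of $\rk V$. The next proposition is the analogous statement for combinations of traces.

\begin{proposition}\label{prop:hom}
Suppose that $\CY$ is a $B$-stack of dimension $d\geq0$, and let $\bc$ be a combination of cells. Assume that there is $c\in G(B)$ with $\tau_\bc(V)=\rk(V)\,c$ for all perfect complexes $V$. Then $\td_B(c)\in A_d(B)$.
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to orbifolds.} Call a \emph{piece} a connected complete open substack $\CQ\subset\Map(\rB\BG_m^k,\CY)$, for some $k$. It is smooth. Define $\Gamma_\CQ$ by \eqref{eq:Gamma}, ordering the weights $\BZ^k$ lexicographically, and put $\tau_\CQ(V)=p_*(V|_\CQ\otimes\Gamma_\CQ)_0$. The components of the centers of a stratification of $\CQ$ as in Theorem \ref{thm:GIT} are pieces $\CQ_i$. Applying \eqref{eq:NAL} to $(V|_\CQ\otimes\Gamma_\CQ)_0$ gives $\tau_\CQ=\sum_i\tau_{\CQ_i}$. Hence $\tau_\bc$ is a combination of the $\tau_\CQ$, for pieces with good moduli spaces proper over $B$.

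Closed points of such a piece have reductive stabilizers, and these embed in $T$ by Lemma \ref{lem:faithful}. By semicontinuity, the unipotent kernels at all other points are trivial too. So $\CQ=X/T$ for a smooth connected algebraic space $X$. Let $T'$ be the identity component of the kernel of the action. The identity components of the stabilizers form a finite set of tori containing $T'$. Choose a character of $T/T'$ which is non-trivial on each of them other than $T'$, and stratify $\CQ$ by the corresponding line bundle. On the semistable locus, all stabilizers have identity component $T'$. On an unstable center, a torus strictly larger than $T'$ acts trivially. By induction on $\dim T/T'$ we may assume that all stabilizers of each piece have identity component $T'$.

Choose a splitting $T=T'\times T''$, of ranks $s'$ and $s''$. Then $\CQ=Q\times\rB T'$, where $Q=X/T''$ is a smooth Deligne--Mumford stack, proper over $B$. With $\BT^\mov=\BT^+\oplus\BT^-$ we have
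\begin{equation}\label{eq:dim}
d=\dim Q-s'+\rk\BT^\mov .
\end{equation}
Fix a real cocharacter $\lambda$ of $T'$ which is positive on the weights of $\BT^+$ and negative on those of $\BT^-$.

\textit{Step 2: A distribution.} Fix $j\geq0$ with $j\neq d$, and a linear form $\ell$ on $A_*(B)$ which factors through $A_j(B)$. We must show that $\ell(\td_Bc)=0$. Using Adams operations, choose a rational polynomial $V$ in the exterior powers of $\BT_\CY$ such that, formally,
\begin{equation}\label{eq:V}
\ch(V)\td(\BT_\CY)=1+(\text{terms of degree}>d).
\end{equation}
For $m\in\BZ^s$ write $L^m=\bigotimes_iL_i^{m_i}$. Consider the Fourier series
\[\Phi(x)=\sum_m\ell\big(\td_B\tau_\bc(V\otimes L^m)\big)\,e^{-i\langle m,x\rangle},\qquad x\in\BR^s .\]
All its coefficients equal $\ell(\td_Bc)$. So near the origin, $\Phi$ is $(2\pi)^s\ell(\td_Bc)$ times the Dirac distribution. On the other hand, $\Phi$ is a combination of the analogous series $\Phi_\CQ$ for the pieces of Step 1.

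\textit{Step 3: Riemann--Roch.} Write $m=(m',m'')$ and $x=(x',x'')$. Then
\[\tau_\CQ(V\otimes L^m)=p_*\big((V\otimes\Gamma_\CQ)_{-m'}\otimes L^{m''}\big),\]
where the subscript denotes a $T'$-weight component, regarded as a complex on $Q$. By the Riemann--Roch theorem for quotients \cite{To,EG}, a perfect complex $W$ on $Q$ satisfies
\[\td_B(p_*W)=\sum_\gamma p_*\big(\ch^\gamma(W)\,\theta_\gamma\cap[X^\gamma/T'']\big).\]
Here $\gamma$ runs over the finitely many elements of $T''$ with a fixed point, and $\ch^\gamma$ is the Chern character weighted by the eigenvalues of $\gamma$. The classes $\theta_\gamma$ do not depend on $W$, and $\theta_1=\td(T_Q)$.

The classes $\ch^\gamma((V\otimes\Gamma_\CQ)_{-m'})$ are the coefficients of an expansion of a rational function on $T'$. Its denominator is a product of factors $1-\zeta u^w$, with $\zeta$ a root of unity. So these classes grow polynomially in $m'$, and each $\gamma$ contributes a distribution to $\Phi_\CQ$. As a function of $m''$, the term of $\gamma$ is $\gamma^{m''}$ times a polynomial, so its contribution is supported on $e^{ix''}=\gamma$. Near the origin, only $\gamma=1$ remains.

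Let $\ch_z$, $\td_z$ and $\eu_z$ denote the $T'$-equivariant Chern character, Todd class and Euler class, with equivariant parameter $z\in\Lie T'$. For $z=ix'+\eta\lambda$ with $\eta>0$, the series $\ch_z(\Gamma_\CQ)$ converges to $\td_z(\BT^\mov)/\eu_z(\BT^\mov)$. Let $\eta$ tend to $0$. Near the origin we obtain
\[\Phi_\CQ(x)=\ell\,p_*\big(\ch_{ix'}(V)\td_{ix'}(\BT_\CY)\,\Xi(x)\cap[Q]\big),\qquad
\Xi(x)=\Delta(x'')\lim_{\eta\downarrow0}\eu_{ix'+\eta\lambda}(\BT^\mov)^{-1},\]
where $\Delta$ is the part of $\sum_{m''}\ch(L^{m''})e^{-i\langle m'',x''\rangle}$ supported at $0$.

\textit{Step 4: Scaling.} The codimension $k$ part of $\Delta$ is a combination of $k$-th derivatives of the Dirac distribution. The codimension $k$ part of $\eu_z(\BT^\mov)^{-1}$ is homogeneous of degree $-\rk\BT^\mov-k$ in $z$. By \eqref{eq:dim}, the codimension $k$ part of $\Xi$ is therefore a homogeneous distribution of degree $\dim Q-k-d-s$.

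By \eqref{eq:V} we can write $\ch_{ix'}(V)\td_{ix'}(\BT_\CY)=1+\sum_aR_a(x')$. Here $R_a$ has codimension $a$, is analytic near $0$, and vanishes there to order at least $d+1-a$. The form $\ell\,p_*$ sees only codimension $\dim Q-j$, so $R_a$ is multiplied by a distribution of degree $j+a-d-s$.

Pair with $\psi(x/t)$, where $\psi$ is a test function with $\psi(0)=1$, and let $t\downarrow0$. The term $1$ contributes a multiple of $t^{j-d}$, and each $R_a$ contributes $O(t^{j+1})$. Summing over the pieces, we get
\[(2\pi)^s\ell(\td_Bc)=C\,t^{j-d}+O(t)\]
for a constant $C$. Since $j\neq d$, the left hand side is zero.
\end{proof}

\section{Nilpotent endomorphisms and the integration theorem}

We now return to the moduli stack $\CM$ and carry out the d\'evissage.

\subsection{Stacks of endomorphisms}
For a stack $\CX$, let $\CI_\CX\to\CX$ be the cone of pairs $(x,\xi)$ with $\xi\in\Lie\Aut(x)$. We have $\Grad(\CI_\CX)=\CI_{\Grad(\CX)}$, since both parametrize a cocharacter together with a vector $\xi$ that it fixes.

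\begin{lemma}\label{lem:cone}
Let $\CU$ have a good moduli space $M$. Let $\CC\subset\CI_\CU\times\BA^k$ be a closed substack which is stable under simultaneous scaling. Suppose that $\xi$ is nilpotent for every point $(x,\xi,0)$ of $\CC$. Then $\CC$ has a good moduli space which is finite over $M\times\BA^k$.
\end{lemma}

\begin{proof}
The stack $\CC$ is affine over $\CU$, so it has a good moduli space. Finiteness is \'etale local on $M$, so by \cite{AHR} we may assume that $\CU$ is the quotient of an affine scheme by a reductive group $H$. The good moduli space of $\CC$ is then the spectrum of a finitely generated graded algebra, whose degree zero part is a quotient of $\CO(M)$. By the graded Nakayama lemma, it suffices to show that homogeneous invariants of positive degree vanish at every point $(x,\xi,0)$.

By Kempf's theorem \cite{Ke}, there is a cocharacter of $H$ which drives $x$ to a point $x_0$ with closed orbit, and whose parabolic subgroup contains the identity component of the stabilizer of $x$. It drives $(x,\xi)$ to a point $(x_0,\xi_0)$ with $\xi_0$ nilpotent. The stabilizer of $x_0$ is reductive, so by the Jacobson--Morozov theorem the orbit closure of $(x_0,\xi_0)$ contains $(x_0,0)$. Invariants of positive degree vanish at this point.
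\end{proof}

Fix a quasi-compact open substack $\CX\subset\CM\setminus\{0\}$, and an integer $N$ bounding $\dim\End(E)$ on $\CX$. For $r\geq1$ we define three stacks, all affine over $\CX$.
\begin{enumerate}
\item The stack $\CX_r\subset\CM^r$ parametrizes tuples $(E_1,\dots,E_r)$ of non-zero objects with $\bigoplus E_i\in\CX$. It is empty for $r>N$.
\item The stack $\CN_r\subset\CI_{\CX_r}$ is defined by $\xi^N=0$, where $\xi=(\xi_1,\dots,\xi_r)$ and $\xi_i\in\End(E_i)$.
\item Consider the locus $\xi^N(\xi-t)^N=0$ in $\CI_{\CX_r}\times\BA^1$. Remove the open substack where $t\neq0$ and every $\xi_i$ has only one eigenvalue. The remaining reduced closed substack is $\cD_r$.
\end{enumerate}
Up to nilpotents, the fiber of $\cD_r$ over $t=0$ is $\CN_r$. Taking generalized eigenspaces identifies its fiber over $t=1$, as a stack over $\CX$, with a disjoint union of stacks $\CN_{r'}$ with $r<r'\leq2r$.

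Let $\bc$ be a combination of normed open substacks of $\Grad(\CX)$ with proper good moduli spaces. The stack $\CX_r$ is open and closed in the fiber over $a=(1,\dots,r)$ of the locus $\prod_i(\xi-a_i)=0$ in $\CI_\CX\times\BA^r$. So by Lemma \ref{lem:cone}, the pullback of $\bc$ to $\CX_r$ is a combination of the same kind. A second application shows that the pullbacks to $\CN_r$ and $\cD_r$ are combinations of cells, over a point and over $\BA^1$ respectively. We write $\tau$ for the trace of any of these pullbacks, or of its product with a base $B$.

\begin{lemma}\label{lem:sum}
The function of the pullback of $\bc$ to $\CX_r$ is $(E_1,\dots,E_r)\mapsto f_\bc(\bigoplus E_i)$.
\end{lemma}

\begin{proof}
A filtration of the point $(E_1,\dots,E_r)$ is a filtration of $\bigoplus E_i$ fixed by the torus $\BG_m^r$. A space with a torus action has the same Euler characteristic as its fixed locus.
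\end{proof}

\subsection{Generic points}
Let $B$ be a base. For a closed substack $\CZ\subset\CX_r\times B$, let $\CN_\CZ$ and $\cD_\CZ$ be its preimages in $\CN_r\times B$ and $\cD_r\times B$. If $\CZ$ is integral, let $G^\circ(\CZ)$ be the quotient of $G(\CN_\CZ)$ by the images of the groups $G(\CN_{\CZ'})$, for closed $\CZ'\subsetneq\CZ$. These groups are graded by the weights of the central torus $\BG_m^r$.

\begin{lemma}\label{lem:generic}
Let $\CZ$ be integral, with geometric generic point $(E_1,\dots,E_r)$.
\begin{enumerate}
\item If some $E_i$ is decomposable, the Gysin map $G(\cD_\CZ)\to G^\circ(\CZ)$ at $t=0$ is surjective.
\item Otherwise, exactly one irreducible component of $\CN_\CZ$ dominates $\CZ$. The generic rank along it identifies the weight zero part of $G^\circ(\CZ)$ with $\BQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\CG\to\Spec k$ be the residual gerbe at the generic point of $\CZ$. By the localization sequence, $G^\circ(\CZ)=G(\CN_\CG)$, and $G(\cD_\CZ)\to G(\cD_\CG)$ is surjective. Pullback to a finite extension of $k$, followed by pushforward, is multiplication by the degree. So we may argue over $\bar k$. There the reduction of $\CN_\CG$ is $A^{\mathrm{nil}}/A^\times$, where $A=\prod_i\End(E_i)$ and $A^{\mathrm{nil}}$ is its nilpotent cone. Write $A=A_0\oplus J$, with $J$ the radical and $A_0$ a product of matrix algebras.

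In case (2) we have $A_0=\bar k^r$ and $A^{\mathrm{nil}}=J$. By homotopy invariance \cite{Th}, $G(J/A^\times)$ is the representation ring of $\BG_m^r$. This proves (2).

For (1), let $\Fb\subset A$ be the preimage of the upper triangular matrices, and let $\Fn$ be its radical. We claim that pushforward along the Springer map
\[\Fn/\Fb^\times\to A^{\mathrm{nil}}/A^\times\]
is surjective on $G$-theory. By homotopy invariance we may discard the factor $J$ of both spaces and the unipotent group $1+J$, so we may assume that $A=A_0$. There are then finitely many orbits. Their stabilizers are unit groups of algebras, hence connected. A Borel subgroup of a stabilizer fixes a point of the Springer fiber, and induction from a Borel subgroup is surjective on representation rings. So pushforward is surjective over each orbit, and the claim follows from the localization sequence. Note also that $G(\Fn/\Fb^\times)$ is spanned by characters of $\Fb^\times$.

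Choose an idempotent $\iota\in\Fb\cap\End(E_i)$ different from $0$ and $\mathrm{id}_{E_i}$. The space
\[W=\{(t\iota+\nu,\,t):t\in\BA^1,\ \nu\in\Fn\}\]
is stable under $\Fb^\times$, because $\Fb/\Fn$ is commutative. For $(\xi,t)\in W$ we have $\xi(\xi-t)\in\Fn$, and $\xi_i$ has both $0$ and $t$ as eigenvalues. So we get a projective morphism $W/\Fb^\times\to\cD_\CG$. Its source is smooth over $\BA^1$, and its fiber over $0$ is the Springer map. The pushforwards of the characters of $\Fb^\times$ thus restrict at $t=0$ to a spanning set of $G(\CN_\CG)$.
\end{proof}

\subsection{The function determines the trace}
The following theorem does not involve any derived structure.

\begin{theorem}\label{thm:G}
If $f_\bc=0$, then $\tau\colon G(\CX\times B)\to G(B)$ is zero for every base $B$.
\end{theorem}

\begin{proof}
We prove that $\tau$ vanishes on $G(\CN_\CZ)$ for all $r$ and all closed $\CZ\subset\CX_r\times B$. This suffices, since $\CX$ is the zero section of $\CN_1$. We run the argument twice: first with $B$ a point, and then for all $B$ simultaneously. Each time we use descending induction on $r$, and for fixed $r$ induction on $\dim\CZ$, which is at least $-N$.

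We may assume that $\CZ$ is integral. Replacing $B$ by the closure of the image of $\CZ$, we may assume that $\CZ$ dominates $B$. By induction, $\tau$ factors through $G^\circ(\CZ)$.

\textit{Step 1: Decomposable objects.} Let $F\in G(\cD_\CZ)$, with Gysin restrictions $F_0$ and $F_1$. By Proposition \ref{prop:trace}(3), $\tau(F_0)$ and $\tau(F_1)$ are two restrictions of $\tau(F)\in G(B\times\BA^1)$, so they are equal. We have $\tau(F_1)=0$ by induction on $r$. This settles case (1) of Lemma \ref{lem:generic}. From now on we are in case (2).

\textit{Step 2: Rigidification.} We use the superscript $\rig$ for rigidification along $\BG_m^r$. The morphisms $\Grad(\CX_r)\to\Grad(\CX_r^\rig)$ and $\Filt(\CX_r)\to\Filt(\CX_r^\rig)$ are torsors under $\BZ^r\times\rB\BG_m^r$ over their open images. The group $\BZ^r$ shifts weights, so it permutes connected components freely. Hence each connected cell $\CU$ of $\CX_r$ occurring in $\bc$ is a gerbe over a cell $\CU^\rig$ with the same good moduli space, and $\CU^+$ is the base change of $(\CU^\rig)^+$. The same holds for $\CN_r$.

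By Proposition \ref{prop:K}(1), $\tau$ therefore vanishes on classes of non-zero weight. On the weight zero part $G(\CN_\CZ^\rig)$ it is the trace of the rigidified cells. The function of the rigidified cells on $\CX_r^\rig$ is zero, by Lemma \ref{lem:sum}. By Lemma \ref{lem:generic}(2) there is $c\in G(B)$ with
\[\tau(F)=\rk(F)\,c\qquad\text{for all }F\in G(\CN_\CZ^\rig).\]
It remains to show that $c=0$.

\textit{Step 3: Families of indecomposable objects.} Let $\CC\subset\CN_\CZ^\rig$ be the dominant component. In the notation of Lemma \ref{lem:generic}, its geometric generic fiber over $\Spec k$ is $J/(1+J)$. So $\CC$ has unipotent stabilizers on a dense open substack, and its dimension $d$ is the transcendence degree of $k$. In particular $d\geq\dim B$. Applying Proposition \ref{prop:hom} to a log resolution of $\CC$ gives $\td_B(c)\in A_d(B)$.

If $d>\dim B$, then $c=0$. If $d=\dim B$, then $c$ is determined by its generic rank. By Proposition \ref{prop:trace}(3), applied to a smooth closed point of $B$, this rank is the trace of a class in $G(\CN_r)$. In the second run of the argument, that trace is already known to vanish. So we are left with the case where $B$ is a point and $d=0$.

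\textit{Step 4: A single indecomposable object.} Now $\CZ^\rig$ has a dense open point $\rB H$, with $H$ unipotent. Let $\CY\to\CZ^\rig$ be a log resolution with $\CY\setminus D=\rB H$, and form $\FJ$ as in Proposition \ref{prop:point}. The stack $\CJ$ is closed in the pullback of $\CI_{\CX_r^\rig}$ to $\CY$. So it is projective over $\CI_{\CX_r^\rig}$, and its image consists of nilpotent vectors.

The map $\CN_r^\rig\to\CI_{\CX_r^\rig}$ is a morphism of cones which, on each geometric fiber, is a bijection onto the nilpotent vectors. By the graded Nakayama lemma it is finite. Let $\CN'$ be a conical thickening of its image through which both $\CN_r^\rig$ and $\CJ$ factor. By Lemma \ref{lem:cone}, the rigidified cells pull back to cells of $\CN'$, and hence to cells of $\CJ$.

Since we are in characteristic zero, $\CN_r^\rig\to\CN'$ maps each integral closed substack birationally onto its image. So it induces a surjection on the $G$-theory of the parts lying over $\CZ^\rig$. Choose $F\in G(\CN_\CZ^\rig)$ with the same pushforward as $\CO_\FJ$. Over $\rB H$ we have $\FJ=\Lie(H)/H$, so $\rk(F)=1$. By Proposition \ref{prop:trace}(1),
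\[c=\tau(F)=\tau(\CO_\FJ).\]
By Proposition \ref{prop:point} and Lemma \ref{lem:BB}, the right hand side is the value at $\rB H$ of the function of the rigidified cells. This value is zero.
\end{proof}

\begin{theorem}[Integration theorem]\label{thm:main}
Let $(\CU_{j,1},\dots,\CU_{j,n_j})$ be finitely many tuples of admissible substacks satisfying (Q), and let $c_j\in\BQ$. If $\sum_jc_j\,\one_{\CU_{j,1}}*\dots*\one_{\CU_{j,n_j}}=0$ in $\CFun(\CA)$, then
\[\sum_jc_j\,\delta_{\CU_{j,1}}*\dots*\delta_{\CU_{j,n_j}}\equiv0 .\]
\end{theorem}

\begin{proof}
By (Q), there is a quasi-compact and quasi-smooth open substack $\FX\subset\FM\setminus\{0\}$ containing all the direct sums in question. Graded and filtered points of $\CM$ are graded and filtered objects \cite[Section 7]{AHLH}. So a choice of weights $w_1>\dots>w_{n_j}$ makes $\CU_j=\prod_i\CU_{j,i}$ a cell of $\CX$, and
\[f_{\CU_j}=(\one_{\CU_{j,1}}*\dots*\one_{\CU_{j,n_j}})|_\CX .\]
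The complex $\Gamma_{\FU_j}$ is the kernel of the $n_j$-fold $K$-Hall product \cite[Proposition 4.7 and Section 5.3.2]{KM}. Thus for $B$ smooth and $V\in K(\FM^\rig\times B)$ we have
\[(\delta_{\CU_{j,1}}*\dots*\delta_{\CU_{j,n_j}})_B(V)=p_*\big(V|_{\FU_j\times B}\otimes\Gamma_{\FU_j}\big)_0=\tau_{\CU_j\times B}(V|_{\FX\times B})\]
in $K(B)=G(B)$, by Proposition \ref{prop:trace}(2). Apply Theorem \ref{thm:G} to $\bc=\sum_jc_j\,\CU_j$.
\end{proof}

\begin{example}\label{ex:sharp}
It is not enough to assume that each $\FU_{j,i}$ is quasi-smooth. Let $\CA$ be the category of representations of the quiver $1\to2\to3\to4$ in which paths of length two vanish. The simple objects $S_1$ and $S_4$ are exceptional, so they define smooth admissible substacks. The only non-zero extension group between them is $\Ext^3(S_1,S_4)=\BC$. Hence $\one_{S_1}$ and $\one_{S_4}$ commute. For $\delta_{S_1}*\delta_{S_4}$, the complex $\BT^-$ has rank one and $\BT^+=0$. For the opposite product the roles are exchanged. By \eqref{eq:Gamma},
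\[(\delta_{S_1}*\delta_{S_4})(\CO)=0,\qquad(\delta_{S_4}*\delta_{S_1})(\CO)=1 .\]
\end{example}

\section{Wall-crossing and other applications}

In this section, stability conditions satisfy \cite[Assumption 2.11]{KM}. So for a permissible class $\alpha$, the stack $\FM^\mu_\alpha$ is quasi-smooth and has a proper good moduli space. We assume that these stacks are normed, as in Remark \ref{rmk:norm}. We write $\one^\mu_\alpha$ for the characteristic function of $\CM^\mu_\alpha$, and put
\begin{equation}\label{eq:log}
\epsilon^\mu_\alpha=\sum_{n\geq1}\frac{(-1)^{n-1}}n\sum_{\substack{\alpha_1+\dots+\alpha_n=\alpha\\ \mu(\alpha_i)=\mu(\alpha)}}\one^\mu_{\alpha_1}*\dots*\one^\mu_{\alpha_n}.
\end{equation}
The same expression in the $\delta$-classes defines $\varepsilon^\mu_\alpha$.

\subsection{Wall-crossing without a path}
The dominant wall-crossing formula \cite[Theorem 5.14]{KM} corresponds under Theorem \ref{thm:main} to the Harder--Narasimhan identity. There (Q) is automatic, since all the direct sums are semistable on the wall. We now treat two unrelated stability conditions $\mu$ and $\mu'$. Call a filtration $0=E_0\subsetneq\dots\subsetneq E_n=E$ \emph{destabilizing} if $\mu'(E_i)>\mu'(E/E_i)$ for $0<i<n$.

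\begin{assumption}\label{ass:bounded}
We are given a class $\CP$ of objects which is open in $\CM$ and closed under extensions, direct summands, and Harder--Narasimhan factors for $\mu$ and $\mu'$. Moreover:
\begin{enumerate}
\item The class of any non-zero object of $\CP$ is permissible, and all $\mu$- or $\mu'$-semistable objects of that class lie in $\CP$.
\item For each $E\in\CP$, the destabilizing filtrations of $E$ with factors in $\CP$ form a space of finite type.
\end{enumerate}
\end{assumption}

For any two Gieseker stabilities on a projective variety, (2) holds for the pure sheaves of a given dimension, by Grothendieck's lemma. We let the sums \eqref{eq:wcdelta} and \eqref{eq:wceps} run over classes of non-zero objects of $\CP$. A term is called non-zero if its coefficient is non-zero and all $\CM^\mu_{\alpha_i}$ are non-empty.

\begin{theorem}\label{thm:wc}
Suppose that Assumption \ref{ass:bounded} holds, and let $\alpha$ be the class of a non-zero object of $\CP$.
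\begin{enumerate}
\item If \eqref{eq:wcdelta} has finitely many non-zero terms and they satisfy (Q), then \eqref{eq:wcdelta} holds up to $\equiv$.
\item Suppose that \eqref{eq:wcdelta} has finitely many non-zero terms for every class in $\CP$. If the non-zero terms of \eqref{eq:wceps} are finite in number and satisfy (Q), then \eqref{eq:wceps} holds up to $\equiv$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to know the two formulas in $\CFun(\CA)$. These are due to Joyce \cite[Section 5]{Jo2}, following Reineke \cite{Re}. We recall the argument. Write $[\,\cdot\,]\in\{0,1\}$ for a truth value. For a stability condition $\nu$, Joyce's coefficient $S(\alpha_1,\dots,\alpha_n;\nu,\mu')$ is
\[\prod_{i=1}^{n-1}\Big(\big[\nu(\alpha_i)>\nu(\alpha_{i+1})\big]-\big[\mu'(\alpha_1+\dots+\alpha_i)>\mu'(\alpha_{i+1}+\dots+\alpha_n)\big]\Big).\]
For $E$ of class $\alpha$, let $R(E)=\sum_k(-1)^{k-1}e(Z_k)$, where $Z_k$ is the space of destabilizing filtrations of $E$ with $k$ factors, all in $\CP$. This is a finite sum. Take $\nu\in\{\mu,\mu'\}$, and refine each such filtration by the $\nu$-Harder--Narasimhan filtrations of its factors. This cuts each $Z_k$ into finitely many constructible pieces. Each step of a refined filtration is either a Harder--Narasimhan step, or an original step carrying the sign $-1$. Expanding the product above, we find
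\[R=\sum S(\alpha_1,\dots,\alpha_n;\nu,\mu')\,\one^\nu_{\alpha_1}*\dots*\one^\nu_{\alpha_n}.\]
For $\nu=\mu'$, the coefficients with $n>1$ vanish \cite[Theorem 4.5]{Jo2}, so $R=\one^{\mu'}_\alpha$. Taking $\nu=\mu$ gives \eqref{eq:wcdelta} in $\CFun(\CA)$.

Now substitute this formula in \eqref{eq:log} for $\mu'$, and express the $\one^\mu$ in terms of the $\epsilon^\mu$. By the definition of the coefficients $U$, the result is \eqref{eq:wceps} in $\CFun(\CA)$; see the proof of \cite[Theorem 5.2]{Jo2}.
\end{proof}

By \cite[Theorem 5.4]{Jo2}, the right hand side of \eqref{eq:wceps} can be rewritten in terms of commutators.

\subsection{Indecomposable objects and finiteness}

\begin{theorem}\label{thm:indec}
Let $\alpha$ be permissible.
\begin{enumerate}
\item If every $\mu$-semistable object of class $\alpha$ is decomposable, then $\varepsilon^\mu_\alpha\equiv0$.
\item The functional $\varepsilon^\mu_\alpha\colon K(\FM^\rig)\to\BQ$ vanishes on a power of the ideal of classes of rank zero.
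\end{enumerate}
\end{theorem}

\begin{proof}
Take $\CX=\CM^\mu_\alpha$. A direct sum is semistable exactly when its summands are semistable of the same slope. So $\epsilon^\mu_\alpha$ and $\varepsilon^\mu_\alpha$ are given by the function and the trace of
\[\bc=\sum_n\frac{(-1)^{n-1}}n\,\CX_n,\]
where $\CX_n$ is made a cell by a choice of decreasing weights.

The pullback of the cell $\CX_n$ to $\CX_2$ is a disjoint union of cells, in which $E_1$ is cut into $a\geq1$ ordered non-zero summands and $E_2$ into $b\geq1$. For given $(a,b)$, these cells are indexed by the pairs of subsets of sizes $a$ and $b$ which cover $\{1,\dots,n\}$. Their number is the coefficient of $x^ay^b$ in $(x+y+xy)^n$. The morphism $h$ depends only on $(a,b)$, both on $\CX_2$ and on $\CN_2$. The series
\[\sum_n\frac{(-1)^{n-1}}n(x+y+xy)^n=\log(1+x)+\log(1+y)\]
has no mixed terms. So the pullback of $\bc$ has zero function on $\CX_2$ and zero trace on $\CN_2$.

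By Lemma \ref{lem:sum}, $\epsilon^\mu_\alpha$ vanishes on decomposable objects, a fact due to Joyce. Part (1) now follows from Theorem \ref{thm:main}.

For (2), let $R\subset G(\CN_1)$ be the image of the Gysin map from $G(\cD_1)$ at $t=0$. It is a $K(\CX)$-submodule, and $\tau(R)=0$ as in Step 1 of the proof of Theorem \ref{thm:G}. Filter the weight zero part of $G(\CN_1)/R$ by the dimension of the support in $\CX$. This filtration is finite. By Lemma \ref{lem:generic}, a class in $K(\FM^\rig)$ acts on each graded piece through its rank. So a power of the ideal of classes of rank zero annihilates the whole module, and in particular the class of $\CO_\FX$.
\end{proof}

We end with an identity which involves no change of stability condition.

\begin{example}
Let $C$ be a smooth projective curve of genus $g$, and let $\CA=\Coh(C)$ with slope stability. We write classes as (rank, degree). For $k>0$ we claim that
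\[[\varepsilon_{(1,d)},\varepsilon_{(0,k)}]\equiv\frac{2-2g}k\,\varepsilon_{(1,d+k)} .\]
By Theorem \ref{thm:main}, we may check this in $\CFun(\CA)$. Functions supported on indecomposable objects form a Lie algebra \cite{Ri,Jo1}, so it is enough to evaluate at a line bundle $L$ of degree $d+k$. There $\epsilon_{(0,k)}*\epsilon_{(1,d)}$ vanishes, and
\[(\one_{(1,d)}*\one_{(0,k_1)}*\dots*\one_{(0,k_n)})(L)=\prod_ie(\Sym^{k_i}C).\]
By \eqref{eq:log}, the value of the commutator at $L$ is the coefficient of $q^k$ in $\log\big((1-q)^{2g-2}\big)$, which is $(2-2g)/k$.
\end{example}

\end{document}
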